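\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathsf E}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\Sh}{\mathsf{Shield}}

\title[A five-halves power law for disjoint polymers]{A five-halves power law for the rarity of disjoint polymers in Brownian last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geodesics in Brownian last passage percolation are called polymers when they are viewed in KPZ scaled coordinates. For fixed $k$ and small $\e$, Hammond bounded by $\e^{(k^2-1)/2+o(1)}$ the probability that $k$ disjoint polymers cross between two intervals of length $2\e$. We give two-sided bounds that are uniform in $k$ and in the scaling parameter, and that cover, up to a constant factor, all widths at which the event is rare. There is a transition at $\e=k^{1/3}$. Below it, the probability is $e^{O(k^2)}(\e k^{-1/3})^{(k^2-1)/2}$. Above it, the probability is $\exp\{-\Theta(k^{5/2}\e^{-3/2})\}$. In the scaling limit we prove that the latter law has a limiting constant: the logarithm of the probability is asymptotic to $-c_*k^{5/2}\e^{-3/2}$ throughout the range $k^{1/3}\ll\e\ll k$.
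\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{KPZ universality, scaled coordinates and disjoint geodesics}
A last passage percolation (LPP) model assigns random energies to directed planar paths. Its geodesics are the paths of greatest energy given their endpoints. In the Kardar--Parisi--Zhang (KPZ) class, a geodesic of length $n$ wanders by $n^{2/3}$, and its energy fluctuates by $n^{1/3}$. In coordinates that give these three quantities unit order, geodesics are called \emph{polymers}.

Polymers seek out the same favourable regions, so they tend to merge. A basic measure of this tendency is the probability that $k$ disjoint polymers run from $[-\e,\e]\times\{0\}$ to $[-\e,\e]\times\{1\}$. For Brownian LPP, Hammond \cite[Theorem 1.1]{H} bounded it by
$$
\e^{(k^2-1)/2}\,G^{k^3}\exp\big\{G^k(\log\e^{-1})^{5/6}\big\}
$$
when $\e\le G^{-4k^2}$ and $n\ge G^{k^2}\e^{-G}$, where $G$ is a constant.

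\subsection{Principal conclusions in overview}
We remove these restrictions and obtain matching bounds.
\begin{itemize}
\item Hammond's power law persists up to width $k^{1/3}$. It holds for every $n$, with an error factor $e^{O(k^2)}$ that is uniform in $\e$.
\item For widths between $k^{1/3}$ and a small multiple of $k$, a different law applies. The cost of the event, meaning minus the logarithm of its probability, has order $k^{5/2}\e^{-3/2}$.
\item In the scaling limit, this cost is asymptotic to a single constant multiple of $k^{5/2}\e^{-3/2}$ whenever $k^{1/3}\ll\e\ll k$.
\end{itemize}
The second and third conclusions are our main concern. Their proofs use the first.

\subsection{Connections: earlier bounds and borrowed tools}
Hammond conjectured that the exponent $(k^2-1)/2$ is sharp. Basu, Ganguly and Hammond \cite{BGH} confirmed this for $k=2$. Bates, Ganguly and Hammond \cite{BaGH} carried the upper bound to the directed landscape, the scaling limit constructed in \cite{DOV}. Dauvergne and Syed \cite[Theorem 1.5]{DS} recently proved the conjecture by giving a lower bound $c_k\e^{(k^2-1)/2}$ in the landscape for each fixed $k$. Their down-the-middle isometry is an essential input for our lower bound on short intervals.

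For long intervals, \cite[Theorem 1.2]{H} gives the upper bound $k^{-g(\log\log k)^2}$ when $\e$ is at most a small power of $k$. Basu, Hoffman and Sly \cite{BHS} proved a stretched exponential bound for on-scale rectangles in exponential LPP. The scale $k^{1/3}$ is the width of the geodesic $k$-watermelon, identified in \cite{BGHH}.

Our use of the BK inequality for disjoint heavy paths follows \cite{BHS,BGHH}. The chaining and path extension arguments in the appendix follow \cite{BSS}. The view of Dyson Brownian motion as a log-concave perturbation of Brownian motion is taken from Wu \cite{W}. The shields of Section~\ref{s.shield} are modelled on exploration arguments for crossings in percolation.

\subsection{Brownian last passage percolation}
We adopt the vocabulary of \cite{H}. Let $B(i,\cdot)$, $i\in\Z$, be independent two-sided standard Brownian motions. A \emph{staircase} is an up-right planar path whose endpoints and horizontal segments lie at integer heights. Its \emph{energy} is the sum of the increments of $B$ along those segments. A \emph{geodesic} is a staircase of maximal energy given its endpoints.

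For $n\in\N$, the map $(v_1,v_2)\mapsto\big(2^{-1}n^{-2/3}(v_1-v_2),v_2/n\big)$ sends staircases to \emph{zigzags} and geodesics to \emph{polymers}. A zigzag from $(x,s)$ to $(y,t)$ has \emph{weight}
$$
n^{-1/3}\big(\text{energy}-2n(t-s)-2n^{2/3}(y-x)\big),
$$
which is $2^{1/2}$ times the weight used in \cite{H}. The maximal weight from $p$ to $q$ is denoted by $w(p,q)$.

For intervals $I$ and $J$, let $M_n(I,J)$ be the greatest number of pairwise disjoint polymers from $I\times\{0\}$ to $J\times\{1\}$. Set $M_n(\e)=M_n([-\e,\e],[-\e,\e])$. Define $M_\infty(\e)$ in the same way from the geodesics of the directed landscape. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Main results, and what remains open}

\begin{theorem}\label{t.main}
There exist $c,C>0$ such that the following hold for all $n\in\N\cup\{\infty\}$ and all integers $2\le k\le n+1$.
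\begin{enumerate}
\item If $0<\e\le k^{1/3}$, then
$$
e^{-Ck^2}\big(\e k^{-1/3}\big)^{(k^2-1)/2}\le\PP\big(M_n(\e)\ge k\big)\le e^{Ck^2}\big(\e k^{-1/3}\big)^{(k^2-1)/2}.
$$
\item If $k^{1/3}\le\e\le c\min\{k,n^{1/3}\}$, then
$$
\exp\big\{-Ck^{5/2}\e^{-3/2}\big\}\le\PP\big(M_n(\e)\ge k\big)\le\exp\big\{-ck^{5/2}\e^{-3/2}\big\}.
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.sharp}
There exists $c_*\in(0,\infty)$ such that
$$
\log\PP\big(M_\infty(\e)\ge k\big)=-\big(c_*+o(1)\big)\,k^{5/2}\e^{-3/2}
$$
as $\e/k^{1/3}\to\infty$ and $k/\e\to\infty$, at arbitrary rates. The same is true with the probability replaced by $\liminf_n$ or $\limsup_n$ of $\PP(M_n(\e)\ge k)$.
\end{theorem}

After $c$ is decreased, the two parts of Theorem~\ref{t.main} give
$$
-\log\PP\big(M_n(\e)\ge k\big)\asymp k^2\log\Big(1+\sqrt{k/\e^3}\Big)\qquad\text{for }0<\e\le c\min\{k,n^{1/3}\}.
$$
This range is optimal up to the value of $c$. If $\e>n^{1/3}/4$, the unscaled intervals overlap, and vertical staircases make $M_n(\e)$ infinite. If $\e\ge Ck$ and $n\ge C$, the event has probability at least one-half, as we note after Proposition~\ref{p.stray}. The general endpoints and lifetimes in \cite{H} reduce exactly to our setting by the symmetries in Section~\ref{s.sym}.

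We do not evaluate $c_*$. At the crossovers $\e\asymp k^{1/3}$ and $\e\asymp k$, we determine the order of the cost but do not prove that it has a limit after normalization.

\section{A road map}

We begin with a heuristic. If $k$ polymers share a strip of width $\e$, neighbours are about $\e/k$ apart and would normally merge after time $(\e/k)^{3/2}$. Each polymer must escape merging $(k/\e)^{3/2}$ times. A unit cost for each escape gives $k^{5/2}\e^{-3/2}$. The polymers could instead spread to width $W$, at cost $kW^3$. The two costs balance at width $k^{1/3}$.

For long intervals, we argue by subadditivity in two directions. All but a few of the polymers stay near straight lines, so the strip may be cut into independent time slabs. It may also be cut from bottom to top. This second cut is harder, because being a polymer is not a local property. We make it local by means of a \emph{shield}: a path of reasonable weight beside the cut, which makes excursions across the cut unprofitable. The two cuts show that $\log\EE e^{\alpha M_\infty(L)}$ is asymptotic to a multiple of $\alpha^{5/3}L$. To see that this multiple is positive, we cut into slabs the event at the critical width $k^{1/3}$, whose probability is supplied by Theorem~\ref{t.main}(1).

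For short intervals, we use log-concavity to compare the top $k$ curves of Dyson Brownian motion with a system that has only $k$ curves. The error is $e^{O(k^2)}$ for every $n$. Disjoint polymers force these curves together, which gives the upper bound. A construction in a model with $k$ lines gives the lower bound.

\section{Tools and key inputs}

\subsection{Symmetries and correlation inequalities}\label{s.sym}
The model is invariant under horizontal translations, vertical translations by multiples of $1/n$, and half-turns. A slab of duration $\tau\in n^{-1}\N$ is a copy of the model with parameter $n\tau$, once horizontal distances are multiplied by $\tau^{-2/3}$. By Brownian scaling, the \emph{shear}
$$
(x,t)\mapsto\big((x-vt)/\beta,t\big),\qquad\beta=1+2vn^{-1/3}>0,
$$
preserves the law of the system of polymers. If $|v|\le n^{1/3}/4$, then $\beta\in[1/2,3/2]$.

An event is \emph{increasing} if it is preserved when non-decreasing functions are added to the $B(i,\cdot)$. Two increasing events, or two decreasing ones, are positively correlated (the FKG inequality). Consider also a property of a staircase that is increasing in its energy and stable under small displacements of its corners. The probability that $j$ disjoint staircases have the property is at most the $j$th power of the probability that some staircase has it (the BK inequality \cite{BK}). Both facts follow from their versions for finite product measures by refining a dyadic mesh.

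\subsection{Staircase collections and Dyson Brownian motion}
Put $N=n+1$. Call staircases \emph{separate} if they are ordered from left to right and no two share a horizontal segment of positive length. For non-decreasing vectors $\bar x,\bar y\in\R^j$ with $x_j<y_1$ and $j\le N$, let $\En(\bar x,\bar y)$ be the maximal total energy of separate staircases from $(x_i,0)$ to $(y_i,n)$. Write $\En_j(x,y)$ when both vectors are constant. Taking componentwise minima and maxima of two collections gives the quadrangle inequality (see \cite[Section 2]{DZ})
\begin{equation}\label{e.quad}
\En(\bar x,\bar y)+\En(\bar x',\bar y')\le\En(\bar x\wedge\bar x',\bar y\wedge\bar y')+\En(\bar x\vee\bar x',\bar y\vee\bar y').
\end{equation}

For fixed $x$, the relations $\sum_{i\le j}D_i(s)=\En_j(x,x+s)$ define a Dyson Brownian motion $D_1>\dots>D_N$ started at zero \cite{OY}. So do the values $\En_j(y-s,y)$ for fixed $y$. By taking complements, $D_N(s)$ is the least energy of a path that visits the lines in the opposite order. We write $g_i=D_i-D_{i+1}$.

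Staircases may also be run across curves $f_1,f_2,\dots$, with $f_1$ on top. If $\pi$ goes from $(s,i)$ to $(s',1)$ and leaves curve $l+1$ at time $t_l$, its energy is
$$
f[\pi]=f_1(s')-f_i(s)-\sum_{l<i}(f_l-f_{l+1})(t_l).
$$
By \cite[Proposition 4.1]{DOV}, maximal bottom-to-top energies of separate collections are unchanged when the environment to the right of $x$ is replaced by $D$. Discarding the non-negative gaps with $l\ge i$ from the $i$th staircase shows that, for $0<s_0\le y_1-x$,
\begin{equation}\label{e.top}
\En(x\mathbf 1,\bar y)\le\sum_{i\le k}D_i(s_0)+\max\sum_{i\le k}D[\pi_i].
\end{equation}
Here $\bar y\in\R^k$, and the maximum is over separate staircases $\pi_i$ from $(s_0,i)$ to $(y_i-x,1)$.

Next is the down-the-middle isometry for Brownian LPP \cite{DS}. Fix $t>0$. Let $\sum_{i\le j}D_i(s)$ equal $\En_j(t-s,t)$ for $s\le t$, and $\En_j(0,s)$ for $s\ge t$. Then $D$ is again a Dyson Brownian motion, and, for $0\le u<t$ and $v\ge0$,
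\begin{equation}\label{e.dtm}
\En_1(u,t+v)=D_1(t-u)+D_1(t+v)-\min_{j\le N}\Theta_j(u,v),
\end{equation}
where
$$
\Theta_j(u,v)=D_j(t)+\Gamma_j^-(u)+\Gamma_j^+(v),\qquad
\Gamma_j^\pm(u)=\min_{0\le u_{j-1}\le\dots\le u_1\le u}\ \sum_{i<j}g_i(t\pm u_i).
$$

Let $\Delta(v)=\prod_{i<j}(v_i-v_j)$. On a window $[s_0,s_1]$ with $s_0>0$, the density of $D$ relative to a vector $B$ of independent Brownian motions from zero is proportional to
\begin{equation}\label{e.density}
\Delta(D(s_0))\,\Delta(D(s_1))\,\mathbf 1\{D_1>\dots>D_N\text{ on }[s_0,s_1]\}.
\end{equation}
This function is log-concave. Harg\'e's inequality \cite{Ha} therefore gives
\begin{equation}\label{e.harge}
\EE\,\Psi(D-\EE D)\le\EE\,\Psi(B)\qquad\text{for continuous convex }\Psi\ge0.
\end{equation}
Note that $\EE D(s)=s^{1/2}\EE D(1)$. We also use Pr\'ekopa's theorem, that integrating some variables of a log-concave function against a Gaussian measure preserves log-concavity; see \cite{Bo} for infinite dimensions.

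\subsection{Eigenvalue and weight bounds}
Set $R_j=j^{2/3}n^{1/3}$ and $T_W=[-W,W]\times[0,1]$.

\begin{lemma}\label{l.gue}
Let $s\in[n/2,2n]$. With probability at least $0.99$,
$$
cR_j\le D_i(s)-D_j(s)\le CR_j\qquad\text{for all }j\le N\text{ and }1\le i\le2j/3.
$$
Moreover, $\EE(D_1(s)-D_j(s))\le CR_j$.
\end{lemma}

\begin{lemma}\label{l.weight}
There are constants $A,K\ge2$ such that the following hold for $C\le W\le cn^{1/3}$.
\begin{enumerate}
\item Except with probability $e^{-W^6}$, we have $w((x,0),(y,1))>-AW^2$ for all $x,y\in[-W,W]$.
\item Let $\Low(W)$ be the decreasing event that every zigzag with both endpoints in $T_W$ has weight less than $AW^2$, and has weight less than $-3AW^2$ if it meets $\{|x|\ge KW\}$. Then $\PP(\Low(W))\ge1-5e^{-W^3}$.
\end{enumerate}
\end{lemma}

\subsection{Passing to the directed landscape}

\begin{lemma}\label{l.limit}
Let $L<L'$. Each of $\PP(M_\infty(L)\ge k)$ and $\limsup_n\PP(M_n(L)\ge k)$ is at most each of $\PP(M_\infty(L')\ge k)$ and $\liminf_n\PP(M_n(L')\ge k)$.
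\end{lemma}

\begin{proof}
Define $M^\circ(L)\ge M_\infty(L)$ by allowing the geodesics to share endpoints. By \cite[Theorems 1.5--1.7]{DZ}, the scaled values $\En(\bar x,\bar y)$ converge in law locally uniformly. The limit equals the sum of the single-path values exactly when there are geodesics that are disjoint away from their endpoints. That this equality holds for some $\bar x,\bar y\in[-L,L]^k$ is a closed condition. Hence $\limsup_n\PP(M_n(L)\ge k)\le\PP(M^\circ(L)\ge k)$.

Given $k$ geodesics counted by $M^\circ(L)$, restrict them to $[\tau,1-\tau]$. The restrictions are disjoint, and each is the unique geodesic between its endpoints, since the landscape has no geodesic bubbles \cite{D}. For all small $\tau$, these endpoints lie in $(1-2\tau)^{2/3}[-L',L']$. By Fatou's lemma and scale invariance, $\PP(M^\circ(L)\ge k)$ is at most the probability that $M_\infty(L')\ge k$ is witnessed by unique geodesics. Unique geodesics are uniform limits of polymers in the coupling of \cite[Theorem 1.8]{DOV}. On this last event, then, $M_n(L')\ge k$ for all large $n$.
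\end{proof}

\subsection{Organization of the remainder of the paper}
By Lemma~\ref{l.limit}, it suffices to prove Theorem~\ref{t.main} for finite $n$. Section~\ref{s.compare} contains the comparison for Dyson Brownian motion. Section~\ref{s.short} treats short intervals and Section~\ref{s.long} treats long ones. Lemmas~\ref{l.gue} and~\ref{l.weight} are proved in the appendix.

\section{The uppermost curves of Dyson Brownian motion}\label{s.compare}

\subsection{The comparison}
Fix $2\le k\le N$ and a window $[s_0,s_1]\subset[n/2,2n]$ with length $h$ and midpoint $t$. Put
$$
R=R_k,\qquad\sigma=k^{3/2}h^{1/2},\qquad\theta=k^2/\sigma,\qquad z=\frac1k\sum_{i\le k}D_i,\qquad\xi=(D_i-z)_{i\le k}.
$$
Let $V$ be $k(z(s_1)-z(s_0))$ minus its mean. By \eqref{e.harge},
\begin{equation}\label{e.V}
\EE V^2\le kh\qquad\text{and}\qquad\EE e^{\pm\theta V}\le e^{k^2/2}.
\end{equation}

The path $\xi$ takes values in $\Sigma=\{v\in\R^k:\sum v_i=0\}$. Define a measure $\mu$ by running standard Brownian motion in $\Sigma$ on the window, starting from Lebesgue measure, and weighting by $\Delta(\xi(s_0))\Delta(\xi(s_1))\mathbf 1\{\xi_1>\dots>\xi_k\text{ throughout}\}$. It does not depend on $N$. We have
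\begin{equation}\label{e.tube}
\mu(\|\xi\|_\infty\le r)\ge e^{-Ck^2}r^{k^2-1}\qquad\text{when }r^2\ge kh.
\end{equation}
Indeed, let $d=r/k$, and start within sup-distance $d/10$ of the centred arithmetic progression with spacing $d$. These starting points have volume at least $e^{-Ck^2}r^{k-1}$. Write the motion as the projection of $k$ independent Brownian motions, and ask that each move by at most $d/10$. This has probability at least $(ce^{-Ch/d^2})^k\ge e^{-Ck^2}$. Each factor $\Delta$ is then at least $\prod_{i<j}0.4d(j-i)\ge e^{-Ck^2}r^{k(k-1)/2}$.

There is a constant $b>0$ such that, at each given time in the window, with probability at least $0.99$,
\begin{gather}
\|\xi(s)\|_\infty\le CR,\qquad\sum_{i\le j}\xi_i(s)\ge bR\min\{j,k-j\}\quad(j\le k),\label{e.spread}\\
z(s)-D_j(s)\ge10bR_j\quad(k<j\le N).\label{e.below}
\end{gather}
To check this, let $q=\lceil k/3\rceil$. Lemma~\ref{l.gue} gives $D_q-D_{k+1-q}\ge cR$, so that
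$$
k\sum_{i\le j}\xi_i=\sum_{i\le j<l\le k}(D_i-D_l)\ge cR\min\{j,q\}\min\{k-j,q\}.
$$
This yields \eqref{e.spread}. Taking $j=k-1$ gives $z-D_k\ge cR$, hence \eqref{e.below} for $j\le2k$. For larger $j$, use $z-D_j\ge D_k-D_j\ge cR_j$.

Set $\tilde g_k=z-D_{k+1}$ and $\tilde g_i=g_i$ for $i>k$. Let $\Sep$ be the event that $|V|\le10\sigma$, that \eqref{e.below} holds at time $t$, and that
\begin{equation}\label{e.calm}
\Big|\sum_{i=k}^{j-1}\big(\tilde g_i(t_i)-\tilde g_i(t)\big)\Big|\le bR_j
\end{equation}
for every $j>k$ and every monotone sequence $(t_i)$ in the window. This event depends only on $z$ and $\rho=(D_{k+1},\dots,D_N)$.

\begin{proposition}\label{p.compare}
There is $c_0>0$ such that the following hold when $h\le c_0k^{1/3}n^{2/3}$.
\begin{enumerate}
\item For measurable $\mathcal A\subset\{\|\xi\|_\infty\le bR\}$, we have $\PP(\xi\in\mathcal A,\,\Sep)\ge e^{-Ck^2}R^{1-k^2}\mu(\mathcal A)$.
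\item For measurable $\Psi\ge0$, we have $\EE\big[e^{\theta|V|}\Psi(\xi)\big]\le e^{Ck^2}R^{1-k^2}\int\Psi\,d\mu$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{p.compare}}
We first show that \eqref{e.calm} is typical. The contribution of $\EE D$ to its left side is at most $C(h/n)\EE(D_1(t)-D_j(t))\le Cc_0R_j$. For the contribution of $D-\EE D$, divide by $(jh)^{1/2}$ and take the supremum over $j$ and $(t_i)$. This is a convex functional. The sum in \eqref{e.calm} is the difference of the energies of two monotone paths across at most $j$ curves. For independent Brownian motions, its maximum has mean at most $C(jh)^{1/2}$ and Gaussian concentration on scale $h^{1/2}$. By \eqref{e.harge}, our functional thus has bounded mean. Since $(jh)^{1/2}\le c_0^{1/2}R_j$ for $j\ge k$, the bounds \eqref{e.calm} hold with probability at least $0.99$ when $c_0$ is small.

Let $\mathcal T$ be the set of paths that satisfy \eqref{e.spread} at $s_0$ and $s_1$. Then
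\begin{equation}\label{e.typical}
\PP(\xi\in\mathcal T,\,\Sep)\ge1/2\qquad\text{and}\qquad\mu(\mathcal T)\le(CR)^{k^2-1}.
\end{equation}

Let $\nu$ be the Gaussian law that $(z,\rho)$ would have for independent Brownian motions. By \eqref{e.density}, the density $F(\xi,z,\rho)$ of our three variables with respect to $\mu\otimes\nu$ is a constant multiple of
$$
e^{-|\xi(s_0)|^2/2s_0}\,\mathbf 1\big\{\min_i(z+\xi_i)>D_{k+1}>\dots>D_N\big\}\prod_{s\in\{s_0,s_1\}}\Big[\Delta(\rho(s))\prod_{i\le k<l}\big(z+\xi_i-D_l\big)(s)\Big].
$$
We use this formula for all continuous $\xi$, ordered or not. It is jointly log-concave and is symmetric in the coordinates of $\xi$.

Suppose that $(z,\rho)\in\Sep$, $\|\xi\|_\infty\le bR$ and $\xi^*\in\mathcal T$. Then $z+\xi_i>D_{k+1}$ throughout the window. By \eqref{e.spread}, $\xi^*(s)$ majorizes $\xi(s)$ at both endpoints, so that $\xi(s)$ is a convex combination of permutations of $\xi^*(s)$. The factor of $F$ at each endpoint is symmetric and log-concave, whence $F(\xi,z,\rho)\ge F(\xi^*,z,\rho)$. Integrating over $\xi^*\in\mathcal T$ and using \eqref{e.typical},
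\begin{equation}\label{e.ball}
\int_{\Sep}F(\xi,z,\rho)\,d\nu\ge e^{-Ck^2}R^{1-k^2}\qquad\text{whenever }\|\xi\|_\infty\le bR.
\end{equation}
This proves (1).

For (2), put $G_\pm(\xi)=\int Fe^{\pm\theta V}d\nu$. These functions are symmetric and, by Pr\'ekopa's theorem, log-concave. The permutations of $\xi$ average to zero, so $G_\pm\le G_\pm(0)$. Since $\theta|V|\le10k^2$ on $\Sep$, the bound \eqref{e.ball} gives
$$
G_\pm(\xi)^2\ge G_\pm(0)\,G_\pm(2\xi)\ge G_\pm(0)\,e^{-Ck^2}R^{1-k^2}\qquad\text{when }\|\xi\|_\infty\le bR/2.
$$
Take square roots and integrate over this ball. By \eqref{e.tube}, it has $\mu$-measure at least $e^{-Ck^2}R^{k^2-1}$. By \eqref{e.V}, $\int G_\pm d\mu\le e^{k^2/2}$. Therefore $G_\pm(0)\le e^{Ck^2}R^{1-k^2}$, which proves (2). \qed

\section{Short intervals: proof of Theorem~\ref{t.main}(1)}\label{s.short}

We may assume that $\e\le c_1k^{1/3}$ for a small constant $c_1$. For larger $\e$, the upper bound is trivial once $C$ is increased, and the lower bound follows by monotonicity. After a translation, the unscaled intervals are $[0,a]$ and $[n,n+a]$, where $a=4n^{2/3}\e$. Note that
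\begin{equation}\label{e.ratio}
ka/R^2=4\e k^{-1/3}.
\end{equation}

\subsection{The upper bound}
Take $h=a$. For a path $\xi$ on a window, let $X$ be the larger of $\sup_s\|\xi(s)-\xi(s_0)\|_1$ and $\max\sum_{i\le k}\xi[\pi_i]$. The maximum is over separate staircases $\pi_i$ that start at $(s_0,i)$ and end anywhere on curve one.

On the rectangle $[0,a]\times[n,n+a]$, define $z=\En_k/k$ and $\xi_i=\En_i-\En_{i-1}-z$. Along each side, these are the variables of Section~\ref{s.compare} for a Dyson Brownian motion with time $y-x$. Let $Y$ be the greatest of the four values of $X+|V|$. We claim that
\begin{equation}\label{e.close}
M_n(\e)\ge k\quad\text{implies that}\quad\|\xi(0,n)\|_1\le C(Y+\sigma).
\end{equation}

Let $p=\lfloor k/2\rfloor$ and $Q=\frac kp\sum_{i\le p}\xi_i$, so that $\En_1\ge\En_p/p=z+Q/k$. The partial sums of $\xi$ are concave in their index and have maximum $\|\xi\|_1/2$. Hence $Q\ge\|\xi\|_1/2$. Along any side, $Q$ varies by at most $3Y$.

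Suppose that $k$ disjoint geodesics have endpoints $\bar x,\bar y$. By \eqref{e.quad}, $\En_p(x,y)\ge\En_p(x,n)+\En_p(0,y)-\En_p(0,n)$. Thus
$$
\En(\bar x,\bar y)=\sum_i\En_1(x_i,y_i)\ge\sum_i\big[z(x_i,n)+z(0,y_i)-z(0,n)\big]+Q(0,n)-6Y.
$$
In the other direction, \eqref{e.quad}, followed by \eqref{e.top} and its image under a half-turn, gives
$$
\En(\bar x,\bar y)\le\En(\bar x,n\mathbf 1)+\En(a\mathbf 1,\bar y)-\En_k(a,n)\le\sum_i\big[z(x_i,n)+z(a,y_i)-z(a,n)\big]+2Y.
$$
The function $z(a,y)-z(0,y)$ is non-decreasing, again by \eqref{e.quad}. Therefore
$$
Q(0,n)\le8Y+\big[\En_k(a,n+a)-\En_k(a,n)\big]-\big[\En_k(0,n+a)-\En_k(0,n)\big].
$$
Each bracket is within $Y$ of its mean. The two means differ by at most
$$
Ck\sqrt n\,\big(2\sqrt n-\sqrt{n-a}-\sqrt{n+a}\big)\le Cka^2/n\le C\sigma.
$$
This proves \eqref{e.close}.

The same bound then holds at every corner, with a larger constant. On the side that attains $Y$, we thus have $\|\xi(s_0)\|_1\le C_1(X+|V|+\sigma)$, with $C_1\ge1$. This inequality concerns a single Dyson Brownian motion. Its indicator is at most $\exp\{\theta(X+|V|+\sigma-\|\xi(s_0)\|_1/C_1)\}$. A union bound over the sides and Proposition~\ref{p.compare}(2) give
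$$
\PP(M_n(\e)\ge k)\le e^{Ck^2}R^{1-k^2}\int e^{\theta X-\theta\|\xi(s_0)\|_1/C_1}\,d\mu.
$$
Put $u=\|\xi(s_0)\|_1+X$. By the arithmetic--geometric mean inequality,
$$
\Delta(\xi(s_0))\Delta(\xi(s_1))\le(2u/k)^{k(k-1)}\le(C\sigma/k)^{k(k-1)}e^{\theta u/2C_1}.
$$
Now drop the ordering condition from $\mu$. The starting point contributes $\int_\Sigma e^{-\theta\|v\|_1/2C_1}dv\le(C\sigma/k)^{k-1}$. For Brownian motion in $\Sigma$, the variable $X$ is a supremum of centred Gaussians of variance at most $kh$. Its mean is at most $C\sigma$, since the greatest energy of one staircase has mean at most $C(kh)^{1/2}$. Gaussian concentration gives $\EE e^{2\theta X}\le e^{Ck^2}$.

The probability is therefore at most $e^{Ck^2}(\sigma/kR)^{k^2-1}$. Since $(\sigma/k)^2=ka$, the upper bound follows from \eqref{e.ratio}. \qed

\subsection{The lower bound}
A function $f$ on a rectangle \emph{has a $k$-chain} if there are $u_1<\dots<u_k$ and $v_1<\dots<v_k$ with
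$$
f(u_i,v_i)+f(u_{i+1},v_{i+1})>f(u_i,v_{i+1})+f(u_{i+1},v_i)\qquad(i<k).
$$
Adding a function of one variable does not affect this property. If $\En_1$ has a $k$-chain, the corresponding geodesics are disjoint: were two consecutive ones to meet, exchanging their tails would contradict the inequality.

\begin{lemma}\label{l.klines}
In the model with exactly $k$ lines, the following holds with probability at least $e^{-Ck^2}$. The function $\En_1$ has a $k$-chain on $[0,a]\times[2a,3a]$, and every path within $[0,3a]$ that visits the lines monotonically has energy at most $C(ka)^{1/2}$ in absolute value.
\end{lemma}

We first complete the lower bound. Take $h=2a$. Let $\mathcal A$ be the set of paths $\xi$ such that $\|\xi\|_\infty\le C(ka)^{1/2}$ and $-\min_{j\le k}\Theta_j$ has a $k$-chain on $[0,a]^2$. Here $\Theta_j$ is computed from $\xi$, about the midpoint of the window.

Apply \eqref{e.dtm} to the model with $k$ lines, with $t=2a$. Lemma~\ref{l.klines} bounds $D_1$ and $D_k$, and shows that $\xi\in\mathcal A$ with probability at least $e^{-Ck^2}$. In this model, $\xi$ has law $Z^{-1}e^{-|\xi(a)|^2/2a}\mu$. By \eqref{e.tube}, $Z\ge e^{-Ck^2}(ka)^{(k^2-1)/2}$. Hence
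\begin{equation}\label{e.muA}
\mu(\mathcal A)\ge e^{-Ck^2}(ka)^{(k^2-1)/2}.
\end{equation}

Return to $N$ lines, and apply \eqref{e.dtm} with $t=n$. For small $c_1$, paths in $\mathcal A$ satisfy $\|\xi\|_\infty\le bR$. Suppose that $\xi\in\mathcal A$ and that $\Sep$ occurs. For $j>k$, \eqref{e.calm} gives $\Gamma_j^\pm\ge\Gamma_k^\pm+D_k(t)-D_j(t)-3bR_j$. By \eqref{e.below},
$$
\Theta_j-\Theta_k\ge D_k(t)-D_j(t)-6bR_j\ge3bR_j>0.
$$
Thus only indices $j\le k$ matter in \eqref{e.dtm}, and $\En_1$ has a $k$-chain. Proposition~\ref{p.compare}(1), \eqref{e.muA} and \eqref{e.ratio} give the lower bound. \qed

\begin{proof}[Proof of Lemma~\ref{l.klines}]
Rescale so that $a=2k$, and label the lines $B_1,\dots,B_k$ from the top. Let $\ell_l(x)$ be the maximal energy from $(x,k)$ to $(3k,l)$, and let $r_l(y)$ be that from $(3k,l)$ to $(y,1)$. Then $\En_1(x,y)=\max_l(\ell_l(x)+r_l(y))$.

We will construct an event of probability at least $e^{-Ck^2}$, determined by increments in $[3k,6k]$, on which each line oscillates by at most five on each unit cell, and $i$ is the unique maximizer of $l\mapsto r_l(y_i)-l$, where $y_i=4k+2i-2$. A half-turn gives an independent event on $[0,3k]$, and points $x_1<\dots<x_k$ in $[0,2k]$, for which $i$ is the unique maximizer of $l\mapsto\ell_l(x_i)+l$. When both events occur,
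$$
\En_1(x_i,y_j)\le\max_l(\ell_l(x_i)+l)+\max_l(r_l(y_j)-l),
$$
with equality exactly when $i=j$. This gives the chain. The oscillation bounds give the assertion about energies.

Let $H_j(y)$ be the maximum over $l\ge j$ of $-l$ plus the maximal energy from $(3k,l)$ to $(y,j)$. Call the maximizing $l$ the \emph{label} of line $j$. Initially $H_j=-j$ and the label is $j$. For $j<k$ and $s\le y$,
$$
H_j(y)=\max\Big\{H_j(s)+B_j(y)-B_j(s),\ \max_{s\le u\le y}\big(H_{j+1}(u)+B_j(y)-B_j(u)\big)\Big\}.
$$
Call the first term the free path. Declare line $j<k$ \emph{active} on the cell $[4k+m-1,4k+m]$ if $m\ge j$ and $m-j$ is even. Lines are otherwise inactive. Two adjacent lines are never active together.

Suppose that $|H_j+j|\le0.1$ for all $j$ at the start of a cell. For each inactive line, require that its free path stay within $0.2$ of $-j$ and end within $0.1$ of $-j$. For each active line, require that the increments of $B_j$ follow linear paths to within $0.02$ on the three thirds of the cell. The first falls by $2$, the second rises by $1/2$, and the third rises by the amount that returns $H_j$ to $-j$.

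Below an active line, $H_{j+1}+j\in[-1.2,-0.8]$. The free path of the active line thus passes strictly below $H_{j+1}$. The value $H_j+j$ lies in $[-1.2,-0.76]$ after the first third and in $[-0.72,-0.22]$ after the second. It never exceeds $0.2$, and it ends within $0.02$ of zero. Consequently, each inactive line stays strictly above its lower neighbour and keeps its label, while each active line acquires the label of its lower neighbour. Labels remain unique at the ends of cells.

These requirements have conditional probability at least $c^k$ on each of the $3k$ cells. By induction, a line $j$ that is active at step $m$ acquires the label $\min\{k,(m+j)/2+1\}$. Hence line one has label $i$ at $y_i$.
\end{proof}

\section{Long intervals: proofs of Theorems~\ref{t.main}(2) and~\ref{t.sharp}}\label{s.long}

\subsection{Confinement and two cutting inequalities}
Call a polymer \emph{$W$-stray} if its horizontal distance from the chord joining its endpoints somewhere exceeds $W$.

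\begin{proposition}\label{p.stray}
Let $C\le L\le cn^{1/3}$ and $L^{1/2}\le W\le L$. Let $S$ be the greatest number of disjoint $W$-stray polymers from $[-2L,2L]\times\{0\}$ to $[-2L,2L]\times\{1\}$. There is an event $\Bad$ with
$$
\PP(\Bad)\le e^{-cW^6}\qquad\text{and}\qquad\PP(S\ge j,\,\Bad^c)\le e^{-cjW^3}\quad(j\ge0).
$$
\end{proposition}

In particular, for a large constant $W$, each of the $2k$ polymers from $(3jW,0)$ to $(3jW,1)$, $1\le j\le2k$, is $W$-stray with probability at most $0.1$. Markov's inequality gives $\PP(M_n(6kW)\ge k)\ge1/2$, as asserted in the introduction.

Define
$$
\Lambda_n(\alpha,L)=\sup\log\EE\,e^{\alpha M_n(I,J)},\qquad\eta(\alpha,L)=\big(\alpha^{1/3}/L\big)^{1/8},
$$
where the supremum is over intervals $I,J$ centred at zero with $|I|+|J|\le4L$. Unequal lengths are allowed because they arise when we cut. Also set
$$
\Lambda(\alpha,L)=\limsup_n\Lambda_n(\alpha,L),\qquad\Lambda_=(\alpha,L)=\limsup_n\log\EE\,e^{\alpha M_n(L)}\le\Lambda(\alpha,L).
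$$
These functions are non-decreasing in $\alpha$ and $L$.

If $1\le L\le n^{1/3}/10$, then $M_n(2L)\le n+1$, since all the staircases cross a common vertical line. Theorem~\ref{t.main}(1) then gives
\begin{equation}\label{e.tail}
\PP(M_n(2L)\ge k)\le e^{-k^2}\qquad\text{for }k\ge CL^3.
\end{equation}
For such $L$, it follows that
\begin{equation}\label{e.crude}
\Lambda_n(\alpha,L)\le C\alpha L^3\qquad\text{when }1\le\alpha\le L^3.
\end{equation}

\begin{proposition}[Cutting in space]\label{p.space}
Let $\alpha\ge1$ and $m\in\N$ satisfy $\eta(\alpha,L)+mLn^{-1/3}\le c$. With $\delta=C\big(\eta(\alpha,L)+mLn^{-1/3}\big)\le1$, we have
$$
\Lambda_n(\alpha,mL)\le m\Big(\max_{n/2\le n'\le n}\Lambda_{n'}\big((1+\delta)\alpha,(1+\delta)L\big)+C\log L\Big).
$$
\end{proposition}

\begin{proposition}[Cutting in time]\label{p.time}
For each $\delta\in(0,1)$, there is $C_\delta$ such that, if $\alpha\ge1$, $L^3\ge C_\delta\alpha$ and $r\ge C_\delta$ is an integer, then
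$$
\Lambda(\alpha,L)\le r\,\Lambda_=\big((1+\delta)\alpha/r,\,(1+\delta)r^{2/3}L\big)+2.
$$
\end{proposition}

We derive the theorems before proving the three propositions.

\subsection{Proof of Theorem~\ref{t.main}(2)}
For a constant $C_2\ge1$, we claim that
\begin{equation}\label{e.linear}
\Lambda_n(\alpha,L)\le C_2\alpha^{5/3}L\qquad\text{when }1\le\alpha\le L^3\text{ and }L\le cn^{1/3}.
\end{equation}
Fix a large constant $C_3$. If $L\le2C_3\alpha^{1/3}$, the claim follows from \eqref{e.crude}. Otherwise, write $L=mL'$ with $C_3\alpha^{1/3}\le L'\le2C_3\alpha^{1/3}$. Proposition~\ref{p.space} and \eqref{e.crude} give $\Lambda_n(\alpha,L)\le Cm\alpha^2$, as required.

Now take $L=\e$ and $\alpha=(k/2C_2\e)^{3/2}$. Our hypotheses give $1\le\alpha\le\e^3$. By Markov's inequality and \eqref{e.linear}, $\PP(M_n(\e)\ge k)\le e^{-\alpha k/2}$. This is the upper bound.

For the lower bound, let $W=C_4k^{1/3}$ with $C_4$ large. If $\e\le2W$, use part (1) and monotonicity. Otherwise, put $r=\lfloor(\e/2W)^{3/2}\rfloor$ and consider the model with parameter $rn$. As $k\le\e^3\le c^3n$, part (1) gives $\PP(M_{rn}(k^{1/3})\ge2k)\ge e^{-Ck^2}$. By Proposition~\ref{p.stray} with $L=W$,
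$$
\PP(S\ge k)\le e^{-cC_4^6k^2}+e^{-cC_4^3k^2}\le\tfrac12e^{-Ck^2}.
$$
So, with probability at least $\frac12e^{-Ck^2}$, there are $k$ disjoint polymers that stay in $[-2W,2W]$.

Each slab of duration $1/r$ is a copy of the model with parameter $n$, in which this strip has half-width $2Wr^{2/3}\le\e$. Alternate slabs are independent. Hence
$$
\PP(M_n(\e)\ge k)^{\lceil r/2\rceil}\ge\tfrac12e^{-Ck^2}.
$$
Since $r\ge c\e^{3/2}k^{-1/2}$, the lower bound follows. \qed

\subsection{Proof of Theorem~\ref{t.sharp}}
Limits in $(\alpha,L)$ are taken as $\alpha\to\infty$ and $L^3/\alpha\to\infty$. Put $\psi=\Lambda/(\alpha^{5/3}L)$, which is bounded by \eqref{e.linear}.

\smallskip\noindent\emph{The function $\psi$ converges.}
Fix $\delta\in(0,1)$, and fix $(\alpha_0,L_0)$ with $\alpha_0$ and $L_0^3/\alpha_0$ large in terms of $\delta$. Set $\alpha_1=\alpha_0/(1+\delta)$ and $L_1=L_0/(1+\delta)$. Letting $n\to\infty$ in Proposition~\ref{p.space}, we find that
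$$
\Lambda(\alpha_1,L')\le\lceil L'/L_1\rceil\big(\Lambda(\alpha_0,L_0)+C\log L_0\big)\qquad\text{for all }L'>0.
$$
Apply Proposition~\ref{p.time} with $r=\lceil(1+\delta)\alpha/\alpha_1\rceil$, and then this bound with $L'=(1+\delta)r^{2/3}L$. The result is
$$
\limsup\psi\le(1+\delta)^6\big(\psi(\alpha_0,L_0)+\delta\big).
$$
Thus $\limsup\psi\le\liminf\psi$, and $\psi$ has a finite limit $\lambda$.

\smallskip\noindent\emph{Equal lengths give the same limit.}
Fix $r\ge C_\delta$. Proposition~\ref{p.time} gives
$$
r\Lambda_=(\alpha,L)+2\ge\Lambda\Big(\frac{r\alpha}{1+\delta},\frac{r^{-2/3}L}{1+\delta}\Big)=(\lambda+o(1))(1+\delta)^{-8/3}\,r\alpha^{5/3}L.
$$
Hence $\Lambda_=/(\alpha^{5/3}L)\to\lambda$. Lemma~\ref{l.limit}, with the domination supplied by \eqref{e.tail}, shows that $\log\EE e^{\alpha M_\infty(L)}$ lies between $\Lambda_=(\alpha,L-1)$ and $\Lambda_=(\alpha,L+1)$. Therefore
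\begin{equation}\label{e.laplace}
\log\EE\,e^{\alpha M_\infty(L)}=(\lambda+o(1))\,\alpha^{5/3}L.
\end{equation}
By Theorem~\ref{t.main}(2), the left side is at least $\alpha j-Cj^{5/2}L^{-3/2}$ for $j=\lceil c'\alpha^{2/3}L\rceil$. Taking the constant $c'$ small shows that $\lambda>0$.

\smallskip\noindent\emph{Inverting the transform.}
Let $v=k^{5/2}\e^{-3/2}$ and $X=M_\infty(\e)/k$. Taking $\alpha=s(k/\e)^{3/2}$ in \eqref{e.laplace} shows that, in the regime of the theorem,
$$
v^{-1}\log\EE\,e^{svX}\to\varphi(s):=\lambda s^{5/3}\qquad\text{for each }s>0.
$$
Define $s_*$ by $\varphi'(s_*)=1$, and put $c_*=s_*-\varphi(s_*)=\frac25(3/5\lambda)^{3/2}$. Markov's inequality gives $\PP(X\ge1)\le e^{-(c_*+o(1))v}$.

For $s>s_*$, tilt the law by $e^{svX}$. Since $\varphi$ is differentiable and $v\to\infty$, Markov's inequality shows that $X\to\varphi'(s)>1$ in probability under the tilted law. Undoing the tilt gives $\PP(X\ge1)\ge\exp\{-(s\varphi'(s)-\varphi(s)+o(1))v\}$. Letting $s\downarrow s_*$ proves the first assertion. The second follows from Lemma~\ref{l.limit}. \qed

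\subsection{Stray polymers: proof of Proposition~\ref{p.stray}}
Let $U=W/4K$. Consider the $O(L^2)$ chords whose endpoints are integers in $[-2L-1,2L+1]$. For each, translate and shear it onto the vertical axis. Let $\Bad$ be the event that the bound in Lemma~\ref{l.weight}(1), with $U$ in place of $W$, fails in one of these frames.

Call a zigzag \emph{heavy} if, in some frame, its endpoints lie in $(-U,U)$, it leaves $[-KU,KU]$, and its weight exceeds $-AU^2$. On $\Bad^c$, every polymer counted by $S$ is heavy. A heavy zigzag violates $\Low(U)$ in its frame. Since $L^2\le W^4$, we have $\PP(\Bad)\le CL^2e^{-U^6}\le e^{-cW^6}$, and a heavy zigzag exists with probability at most $CL^2e^{-U^3}\le e^{-cW^3}$. The BK inequality completes the proof. \qed

The next lemma lets us discard stray polymers inside exponential moments.

\begin{lemma}\label{l.discard}
Let $\alpha\ge1$, $L\le cn^{1/3}$, $\eta=\eta(\alpha,L)$ and $W=\eta^3L$. Let $I,J$ be centred intervals with $|I|+|J|\le4L$. Suppose that, on an event $\mathcal G$ with $\PP(\mathcal G^c)\le e^{-c'W^6}$, any disjoint family of polymers from $I$ to $J$ that are not $W$-stray has at most $Y$ members. If $\eta$ is small in terms of $c'$, then
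$$
\EE\,e^{\alpha M_n(I,J)}\le\EE\big[e^{\alpha Y/(1-\eta)};\mathcal G\big]+3.
$$
\end{lemma}

\begin{proof}
We have $W\ge L^{5/8}$, $W^3=\alpha\eta^{-15}$ and $W^6=\alpha L^3\eta^{-6}$. By Cauchy--Schwarz and \eqref{e.crude}, the event $\mathcal G^c\cup\Bad$ contributes at most one. On $\mathcal G$, we have $M_n(I,J)\le Y+S$, and convexity gives $e^{\alpha(Y+S)}\le e^{\alpha Y/(1-\eta)}+e^{\alpha S/\eta}$. Finally, $\EE[e^{\alpha S/\eta};\Bad^c]\le\sum_{j\ge0}e^{j(\alpha/\eta-cW^3)}\le2$.
\end{proof}

\subsection{Shields}\label{s.shield}
Call a zigzag a \emph{local polymer} if it stays in $\{x\le-W\}$ and has maximal weight among the zigzags in $\{x<0\}$ that share its endpoints. Let $M^{\rm loc}(I,J)$ be the greatest number of disjoint local polymers from $I\times\{0\}$ to $J\times\{1\}$. It is determined by the increments in $\{x<0\}$.

\begin{lemma}\label{l.shield}
For $C\le W\le cn^{1/3}$, there is an event $\Sh$, determined by the increments in $\{x<0\}$, such that $\PP(\Sh^c)\le e^{-cW^6}$ and
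$$
\PP\big(M^{\rm loc}(I,J)\ge j,\,\Sh\big)\le2\,\PP\big(M_n(I,J)\ge j\big)\qquad\text{for all }I,J,j.
$$
\end{lemma}

\begin{proof}
Let $U=W/(K+2)$, and translate so that the half-plane becomes $\{x<KU\}$. Local polymers now stay in $\{x\le-2U\}$. List as $\pi_1,\pi_2,\dots$ the zigzags that cross $T_U$ from bottom to top, stay within it, and have rational unscaled corners. Call $\pi_m$ a \emph{shield} if each of its sub-zigzags has weight greater than $-3AU^2$. Let $\Sh$ be the increasing event that a shield exists.

Put $U'=U/2K$ and $\mathcal D=\Low(U)\cap\Low(U')$. This event is decreasing and has probability at least one-half. Suppose that it occurs and that $w((0,0),(0,1))>-AU'^2$. The polymer between these points then stays in $T_{U/2}$. Its initial and final pieces have weight less than $AU^2$, so each of its sub-zigzags has weight greater than $-\frac52AU^2$. A small rational perturbation of it is a shield. By FKG and Lemma~\ref{l.weight}(1),
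$$
\PP(\Sh^c)\le2\,\PP(\Sh^c\cap\mathcal D)\le2e^{-U'^6}.
$$

Let $\mathcal S_m$ be the event that $\pi_m$ is the first shield in the list. Let $\mathcal D_m$ be the event that every excursion to the right of $\pi_m$, with both endpoints on $\pi_m$, that meets $\{x\ge KU\}$ has weight less than $-3AU^2$. The event $\mathcal D_m$ is decreasing and depends only on the increments to the right of $\pi_m$. It contains $\Low(U)$, so it has probability at least one-half.

Condition on the increments on and to the left of $\pi_m$. This determines whether $\pi_m$ is a shield, and it fixes the weights of all candidates to be local polymers. The event $\mathcal S_m\cap\{M^{\rm loc}\ge j\}$ is therefore decreasing in the remaining increments. By FKG,
$$
\PP\big(\mathcal S_m,\,M^{\rm loc}\ge j\big)\le2\,\PP\big(\mathcal S_m,\,M^{\rm loc}\ge j,\,\mathcal D_m\big).
$$
On $\mathcal S_m\cap\mathcal D_m$, consider a competitor to a local polymer. Replace each of its excursions from $\pi_m$ that meets $\{x\ge KU\}$ by the corresponding piece of $\pi_m$. The weight does not decrease, and the result lies in $\{x<KU\}$. Thus every local polymer is a polymer. Summing over the disjoint events $\mathcal S_m$ proves the lemma.
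\end{proof}

\subsection{Proof of Proposition~\ref{p.space}}
We first make one cut. Suppose that $L=L_1+L_2$ with $L_1,L_2\ge L/3$, and that $\eta=\eta(\alpha,L)$ and $Ln^{-1/3}$ are small. With $\delta=C(\eta+Ln^{-1/3})$, we claim that
\begin{equation}\label{e.onecut}
\Lambda_n(\alpha,L)\le\sum_{i=1}^2\Lambda_{n'}\big((1+\delta)\alpha,(1+\delta)L_i\big)+C\log L
\end{equation}
for some $n'\in[(1-\delta)n,n]$.

Take centred intervals with $|I|+|J|=4L$, and let $W=\eta^3L$. Consider a disjoint family of polymers from $I$ to $J$ that are not $W$-stray. Their endpoint pairs $(x_i,y_i)$ increase in both coordinates, and their midpoints $u_i=(x_i+y_i)/2$ lie in $[-L,L]$. Among the $\lceil1/\eta\rceil$ values
$$
u=-L+2L_1+4j\eta^2L,\qquad0\le j<1/\eta,
$$
there is one for which $|u_i-u|<2\eta^2L$ holds for at most a proportion $\eta$ of the family. Discard these polymers.

Join the lower left corner of $I\times J$, the points $(x_i,y_i)$ and the upper right corner by a monotone polygonal line. Choose $(x,y)$ on it with $(x+y)/2=u$. For each remaining polymer, $x-x_i$ and $y-y_i$ have the same sign, and their sum is at least $4\eta^2L$ in absolute value. At heights in $[\eta,1-\eta]$, the two corresponding chords are thus at least $4W$ apart. Round $x$ and $y$ to integers, and let $\ell$ be the resulting chord. There are $O(L^2)$ possibilities for $\ell$. At these heights, each remaining polymer stays on one side of $\ell$, at distance at least $2W$.

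Let $\tau=\lceil\eta n\rceil/n$ and $n'=(1-2\tau)n$. Widen the convex hull of $I\times\{0\}$ and $J\times\{1\}$ by $W$ on each side. For each possible $\ell$, its sections at heights $\tau$ and $1-\tau$ are divided by $\ell$ into left parts $I_1,J_1$ and right parts $I_2,J_2$. These satisfy $|I_i|+|J_i|\le4L_i+C\eta L$.

Rescale the slab $[\tau,1-\tau]$, shear $\ell$ to the vertical, and apply Lemma~\ref{l.shield} on its left and, by a half-turn, on its right. Let $M_{\ell,i}$ be the resulting local count between $I_i$ and $J_i$, and let $\Sh_{\ell,i}$ be the shield event. The pairs $(M_{\ell,i},\Sh_{\ell,i})$, $i=1,2$, are independent. The remaining polymers restrict to local polymers. Lemma~\ref{l.discard} therefore applies, with $\mathcal G$ the intersection of all the shield events and
$$
Y=(1-\eta)^{-1}\max_\ell\,(M_{\ell,1}+M_{\ell,2}).
$$
Writing $\alpha'=\alpha(1-\eta)^{-2}$, we obtain
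$$
\EE\,e^{\alpha M_n(I,J)}\le3+\sum_\ell\prod_{i=1}^2\EE\big[e^{\alpha'M_{\ell,i}};\Sh_{\ell,i}\big].
$$
By Lemma~\ref{l.shield}, each factor is at most twice the corresponding moment for true polymers in the slab. Rescaling the slab and shearing $I_i,J_i$ to centred intervals multiplies their lengths by at most $1+C\eta+CLn^{-1/3}$. This proves \eqref{e.onecut}.

To prove the proposition, split $m$ into $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$, and continue until all parts equal one. Apply \eqref{e.onecut} at each split. As long as the accumulated changes in $\alpha$, $L$ and $n$ are within a factor of two, the error at a part of size $m'$ is at most $C(\eta(\alpha,L)m'^{-1/8}+m'Ln^{-1/3})$. Sizes decrease geometrically along each branch. The errors along a branch therefore sum to at most $C(\eta(\alpha,L)+mLn^{-1/3})$, which also justifies the factor of two. The logarithmic terms sum to at most $\sum C\log(2m'L)\le Cm\log L$. \qed

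\subsection{Proof of Proposition~\ref{p.time}}
Let $I=[-p,p]$ and $J=[-q,q]$ with $p+q=2L$. Take $\eta$ and $W$ as in Lemma~\ref{l.discard}. If $C_\delta$ is large, polymers that are not $W$-stray lie in $\{|x|\le Lf(t)\}$, where
$$
f(t)=\big((1-t)p+tq\big)/L+\delta/3.
$$
Note that $\delta/3\le f\le3$, $|f'|\le2$ and $f(1/2)=1+\delta/3$. By Jensen's inequality, $\int_0^1f^{-3/2}\ge(1+\delta/3)^{-3/2}$.

Divide $[0,1]$ into $r$ intervals of equal mass for $f^{-3/2}dt$. Their lengths are comparable to $1/r$, with constants that depend only on $\delta$. On such an interval, of length $\tau$,
$$
\tau^{-2/3}\min f\le(1+\delta/3)r^{2/3},
$$
and $\max f\le(1+\delta/3)\min f$ when $r$ is large. Shrink each interval by $O(1/n)$, so that its endpoints lie in $n^{-1}\Z$ and distinct slabs share no line.

Let $M^{(i)}$ be the greatest number of disjoint polymers that cross the $i$th slab with endpoints in $\{|x|\le L\max f\}$, the maximum being over that slab. These variables are independent. For large $n$, uniformly in $p$ and $q$, each is stochastically dominated by $M_{n_i}((1+\delta)r^{2/3}L)$ for some $n_i\ge c_\delta n/r$.

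A disjoint family of polymers that are not $W$-stray has at most $\min_iM^{(i)}\le r^{-1}\sum_iM^{(i)}$ members. Apply Lemma~\ref{l.discard} with this average as $Y$, use $(1-\eta)^{-1}\le1+\delta$, and let $n\to\infty$. \qed

\appendix
\section{The eigenvalue and weight bounds}

Let $\lambda_m$ be the top eigenvalue of an $m\times m$ GUE matrix, normalized to be near $2\sqrt m$. Ledoux and Rider \cite{LR} give, for $0\le r\le m^{2/3}$,
\begin{equation}\label{e.LR}
\PP\big(\lambda_m\ge2\sqrt m+rm^{-1/6}\big)\le Ce^{-cr^{3/2}},\qquad\PP\big(\lambda_m\le2\sqrt m-rm^{-1/6}\big)\le Ce^{-cr^3}.
\end{equation}
Gaussian concentration extends the bound $Ce^{-cr^{3/2}}$ to both tails and all $r\ge0$. The maximal energy across $m$ lines and horizontal distance $s$ has the law of $\sqrt s\,\lambda_m$.

\begin{proof}[Proof of Lemma~\ref{l.gue}]
The vector $D(s)$ is a GUE spectrum. Let $\gamma_u$ be the level above which the associated semicircle law has mass $u/N$. The number of eigenvalues above $\gamma_u$ has mean $u+O(1)$ by \cite{GT}. As the spectrum is determinantal, this number is distributed as a sum of independent Bernoulli variables. By Chernoff's bound, there is a constant $j_0$ such that, with probability at least $0.999$, all $j\ge j_0$ satisfy
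$$
D_j\le\gamma_{0.9j},\qquad D_{\lfloor2j/3\rfloor}\ge\gamma_{0.7j},\qquad\text{and}\qquad D_j\ge\gamma_{2j}\ \text{ if }2j\le N.
$$
We have $\gamma_{0.7j}-\gamma_{0.9j}\ge cR_j$ and $\gamma_0-\gamma_{2j\wedge N}\le CR_j$. By \eqref{e.LR}, $D_1$ and $D_N$ lie within $Cn^{1/3}$ of $\pm\gamma_0$ with probability at least $0.999$. This proves the bounds for $j\ge j_0$, and the upper bound for all $j$. The finitely many remaining lower bounds hold because the scaled top eigenvalues are distinct and converge to the distinct points of the Airy point process. Finally, $D_1(s)-D_j(s)$ is non-negative and has a log-concave law, so its mean is at most a constant times its median.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.weight}]
(1) For $|x|,|y|\le W$, the mean of $w((x,0),(y,1))$ is $O(W^2)$. By \eqref{e.LR}, at each point of a grid of mesh $W^{-2}$, the weight exceeds $-CW^2$ except with probability $e^{-2W^6}$. By \eqref{e.harge}, the centred weight has sub-Gaussian increments in each variable, with variance parameter twice the displacement. Dudley's inequality bounds its oscillation on a grid square by $CW^2$, except with probability $e^{-2W^6}$. A union bound over the $O(W^6)$ squares proves (1).

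(2) We first show that
\begin{equation}\label{e.reach}
\PP\Big(\min_{p\in T_W}w((0,-1),p)\ge-CW^2\Big)\ge1/2,
\end{equation}
where $p$ has height in $n^{-1}\Z$. Let $\tau_j=2^j/n$ for $0\le j\le J$, with $J$ maximal subject to $\tau_J\le1/8$. Given $p=(x,t)$, let $p_j$ have height $\tau_j(\lfloor t/\tau_j\rfloor-1)$, and let its position be the multiple of $\tau_j^{2/3}/4$ nearest to $x$. Travel from $(0,-1)$ through $p_J,\dots,p_0$ to $p$.

The link from $p_{j+1}$ to $p_j$ has duration $\tau_j$ or $2\tau_j$ and displacement at most $\tau_j^{2/3}/3$. There are $O(W\tau_j^{-5/3})$ such links. Each has weight at least $-W^2\tau_j^{1/6}$, except with probability $C\exp\{-cW^3\tau_j^{-1/4}\}$. The last link consists of one vertical step and an unscaled horizontal run of length at most $5/4$. Brownian oscillation bounds give it the same estimate with $j=0$, uniformly over the points $p$ that share $p_0$. Each of the $O(W)$ possible first links has weight at least $-CW^2$, except with probability $Ce^{-cW^3}$. Summing proves \eqref{e.reach}.

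Now let $|d|\le n^{1/3}/4$, and let $\mathcal H_d$ be the event that $w(p,q)\ge AW^2-d^2/4$ for some $p\in T_W$ and $q\in T_W+(d,0)$. This event is increasing. So are the event in \eqref{e.reach} and its counterpart, under a half-turn, for journeys from $q$ to $(d,2)$. By FKG and concatenation,
$$
\PP(\mathcal H_d)\le4\,\PP\Big(w((0,-1),(d,2))\ge(A-2C)W^2-d^2/4\Big).
$$
With $s=3n+2n^{2/3}d$, the last weight is centred within $O(1)$ of $-n^{-1/3}(\sqrt s-\sqrt{3n})^2\le-d^2/4$. So \eqref{e.LR} gives $\PP(\mathcal H_d)\le e^{-W^3}$ when $A$ is large.

Take $K=(10A)^{1/2}$. The case $d=0$ gives the first condition in $\Low(W)$. A zigzag with endpoints in $T_W$ that meets $\{|x|\ge KW\}$ may be split at a point of $T_W\pm(KW,0)$. Outside four translates of the events $\mathcal H_{\pm KW}$, its weight is less than $2(A-K^2/4)W^2=-3AW^2$.
\end{proof}

\end{document}
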